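\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\F}{\mathbb{F}_n^+}
\newcommand{\Af}{\mathcal{A}(\mathcal{D}_f)}
\newcommand{\Ag}{\mathcal{A}(\mathcal{D}_g)}

\begin{document}
\title[Isomorphisms of noncommutative domain algebras]{Isomorphisms of noncommutative domain algebras: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arias and Latr\'emoli\`ere proved, by way of Sunada's classification of Reinhardt domains, that a noncommutative domain algebra with an aspherical polynomial symbol determines this symbol up to permuting and rescaling the variables, and that its isomorphisms are linear. We give a short, self-contained proof. If an isomorphism moves the origin, then differentiating a Cauchy--Schwarz inequality yields a recursion on the coefficients of the symbol, which forces the symbol to have degree one. The argument covers all polynomial symbols and all isometric isomorphisms. We end with a similar proof of the corresponding theorem for domains in $\C^n$.
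\end{abstract}

\maketitle

\section{Introduction}

Popescu's noncommutative domain algebras \cite{Popescu} are operator algebras generated by weighted shifts on the full Fock space, with weights prescribed by a symbol. Arias and Latr\'emoli\`ere \cite{AL2} classified those whose symbol is an aspherical polynomial. They showed that every completely isometric isomorphism from such an algebra onto another polynomial domain algebra is linear in the generators, and that one exists exactly when the two symbols agree after a permutation and a rescaling of the variables. This paper gives an elementary proof of their theorem.

\bigskip We first fix our notation. Let $\F$ be the set of words in the letters $1,\ldots,n$, with empty word $\emptyset$. For a word $\alpha=i_1\cdots i_l$ of length $|\alpha|=l$ and an $n$-tuple $X$, put $X_\alpha=X_{i_1}\cdots X_{i_l}$. A \emph{symbol}, or regular positive free polynomial, is a finite sum $f=\sum a_\alpha X_\alpha$ in noncommuting variables with $a_\emptyset=0$, all $a_\alpha\geq 0$, and $a_1,\ldots,a_n>0$. Define $b_\alpha=b_\alpha^f>0$ by the formal identity
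\[
\sum_{\alpha} b_\alpha X_\alpha=(1-f)^{-1}=1+f+f^2+\cdots .
\]
Thus $b_\emptyset=1$, and $b_\gamma$ is the sum of the products $a_{\gamma_1}\cdots a_{\gamma_k}$ over all factorizations $\gamma=\gamma_1\cdots\gamma_k$ into nonempty words. Consequently,
\begin{equation}\label{weights}
b_\gamma=\sum_{\alpha\beta=\gamma}a_\alpha b_\beta\quad(\gamma\neq\emptyset),
\qquad\qquad b_{\alpha\beta}\geq b_\alpha b_\beta .
\end{equation}
The weighted shifts $W_j=W_j^f$ act on the canonical basis of $\ell^2(\F)$ by
\[
W_j\delta_\beta=\sqrt{b_\beta/b_{j\beta}}\;\delta_{j\beta},
\]
and $\Af$ is the unital norm closed algebra they generate. By an \emph{isomorphism} we shall mean an isometric algebra isomorphism, which need not be completely isometric.

Let $p(x)=\sum_m p_mx^m$ be the polynomial obtained from $f$ by letting the variables commute. Its coefficients are nonnegative and it has the same degree as $f$. For $w,z\in\C^n$ we set
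\[
f[w,z]=\sum_\alpha a_\alpha w_\alpha\overline{z_\alpha}=p(w_1\bar z_1,\ldots,w_n\bar z_n),
\qquad \D_f=\{z\in\C^n: f[z,z]<1\}.
\]
The set $\D_f$, denoted $\D_f^1$ in \cite{AL2}, is open, bounded, star-shaped, and invariant under rotation of each coordinate.

\bigskip An isomorphism $\Af\to\Ag$ has a dual map $\D_g\to\D_f$ \cite{AL1}, and the main difficulty is to show that this map fixes the origin. In \cite{AL2}, this is deduced from Sunada's classification \cite{Sunada} by ruling out product domains and Thullen domains. Linearity then comes from Cartan's lemma on domains of matrices \cite[Theorem 3.18]{AL1}, and the permutation from a combinatorial analysis of the supports of a unitary matrix. The classification was extended to spherical symbols in \cite{AL3}, by combining \cite{AL2} with the disc trick of Davidson, Ramsey and Shalit \cite{DRS}. That trick, like the recent two-circle trick of \cite{SSSS}, produces some isomorphism which fixes the origin, but does not show that all of them do. The closest result to our Theorem \ref{origin} is its commutative counterpart, due to Ahmed, Das and Sahu \cite[Theorem A]{ADS}. They use the Wong--Rosay theorem and results of Sunada and D'Angelo to fix the origin, and the conjugacy of maximal tori to find a permutation.

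\bigskip Our proof uses none of these results. Its tools are the Cauchy--Schwarz inequality, the maximum principle and the comparison of Taylor coefficients. Several of its ideas are nonetheless borrowed. The vectors $k_z$ and the basic norm estimates are Popescu's \cite{Popescu}, and the dual map and Identity (\ref{pythagoras}) come from \cite{AL1}. Inequality (\ref{schwarz}) is a linear form of the two-point Pick condition; see \cite[Section 4]{Hartz} for the way isometric isomorphisms constrain Pick kernels. Rotations are conjugated by an isomorphism in \cite{AL2,DRS}, and sorting the terms of a vector field by their behavior under rotations is the classical technique behind \cite{Sunada}. Proposition \ref{linear} adapts a norm argument of Shalit and Solel \cite[Section 9.3]{SS}. Kakariadis and Shalit \cite[Section 9]{KS} select a permutation from a nonzero term of a determinant, as we do in Theorem \ref{permutation}. Our main contribution is the proof of Theorem \ref{origin}.

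\bigskip The paper proceeds in three stages. Section 2 shows that isomorphisms fix the origin unless the symbols have degree one. Section 3 derives the classification, stated in full as Theorem \ref{main}. Section 4, which is not needed for the classification, recovers the theorem of \cite{AL2} on the automorphisms of the domain $\D_f$ itself.

\section{Domain algebras with a nonlinear symbol}

This section shows that the origin is an invariant of $\Af$ as soon as $\deg f\geq2$. We recall the terminology of \cite{AL2}.

\begin{definition}
Symbols $f$ and $g$ are \emph{permutation-rescaling equivalent} if $f=g(\lambda_1X_{\sigma(1)},\ldots,\lambda_nX_{\sigma(n)})$ for some permutation $\sigma$ and some $\lambda_1,\ldots,\lambda_n>0$. A symbol is \emph{spherical} if it is equivalent to a symbol $g$ for which $\D_g$ is the Euclidean unit ball, and \emph{aspherical} otherwise.
\end{definition}

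A symbol of degree one is equivalent to $X_1+\cdots+X_n$, so aspherical symbols have degree at least two. This is the only consequence of asphericity we shall need.

Substituting $\lambda_jX_j$ for each $X_j$ multiplies $b_\alpha$ by $\lambda_\alpha$ and $W_j$ by $\lambda_j^{-1/2}$. It does not change the algebra, and it merely rescales the coordinates of $\D_f$. In all proofs we may therefore assume that symbols are \emph{normalized}, meaning that $a_1=\cdots=a_n=1$.

Our plan is the following.
\begin{enumerate}
\item We prove a Schwarz inequality for the elements of $\Af$.
\item An isomorphism which moves the origin yields a circle of automorphisms which moves the origin. We differentiate the Schwarz inequality along this circle, starting from a case of equality.
\item The result is a recursion on the coefficients $p_m$. Reading it in the lowest and in the highest degree gives $\deg f=1$.
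\end{enumerate}

\begin{lemma}\label{basic}
Let $f$ be a symbol, $z\in\C^n$ and $s=f[z,z]$.
\begin{enumerate}
\item[(a)] The operator $F_z=\sum_\alpha a_\alpha\overline{z_\alpha}\,W_\alpha$ has norm at most $\sqrt s$.
\item[(b)] If $z\in\D_f$, evaluation of polynomials in $W_1,\ldots,W_n$ at $z$ extends to a contractive character $T\mapsto T(z)$ of $\Af$. For each $T\in\Af$, the function $T(\cdot)$ is holomorphic on $\D_f$, and
\begin{equation}\label{schwarz}
|T(z)-(1-s)\,T(0)|\leq\sqrt s\,\|T\| .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The operator $W_\alpha W_\alpha^*$ multiplies $\delta_\gamma$ by $b_\beta/b_\gamma$ if $\gamma=\alpha\beta$, and by $0$ if $\gamma$ does not begin with $\alpha$. So $\sum a_\alpha W_\alpha W_\alpha^*\leq1$ by (\ref{weights}). Hence $F_z$ is the product of the contractive row $(\sqrt{a_\alpha}\,W_\alpha)_\alpha$ and the column $(\sqrt{a_\alpha}\,\overline{z_\alpha})_\alpha$, which has norm $\sqrt s$.

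(b) Let $k_z=\sum_\alpha\sqrt{b_\alpha}\,\overline{z_\alpha}\,\delta_\alpha$. Then $k_0=\delta_\emptyset$, $W_j^*k_z=\bar z_jk_z$, and
\[
\|k_z\|^2=\frac1{1-s},\qquad \langle k_z,k_0\rangle=1,\qquad \|k_z-k_0\|^2=\frac s{1-s}.
\]
The formula $T^*k_z=\overline{T(z)}\,k_z$ thus defines the required character, and $T(\cdot)$ is holomorphic as a uniform limit of polynomials. Finally,
\[
\Big|\frac{T(z)}{1-s}-T(0)\Big|=|\langle Tk_z,k_z-k_0\rangle|\leq\|T\|\,\frac{\sqrt s}{1-s}. \qedhere
\]
\end{proof}

\begin{lemma}\label{dual}
Let $\Phi:\Af\to\Ag$ be an isomorphism. Then
\[
\widehat\Phi(z)=\big(\Phi(W_1^f)(z),\ldots,\Phi(W_n^f)(z)\big)
\]
defines a biholomorphic map $\widehat\Phi:\D_g\to\D_f$ with inverse $\widehat{\Phi^{-1}}$, and $\Phi(T)(z)=T(\widehat\Phi(z))$ for all $T\in\Af$ and $z\in\D_g$.
\end{lemma}

\begin{proof}
The map $\widehat\Phi$ is holomorphic, and the last identity holds when $T$ is a polynomial in the shifts. So $\widehat\Phi$ is not constant: otherwise, by density, every element of $\Ag$ would be a constant function. For $w=\widehat\Phi(z)$, Lemma \ref{basic} gives
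\[
f[w,w]=\Phi(F_w)(z)\leq\sqrt{f[w,w]},
\]
so $f[w,w]\leq1$. The nonconstant holomorphic map $z\mapsto(\sqrt{a_\alpha}\,\widehat\Phi(z)_\alpha)_\alpha$ therefore takes values in a closed Euclidean unit ball, hence in the open ball by the maximum principle. That is, $\widehat\Phi(\D_g)\subseteq\D_f$. The identity now extends to all $T$ by continuity. Applied to $\Phi$ and to $\Phi^{-1}$, it shows that the two dual maps are inverse to each other.
\end{proof}

\begin{theorem}\label{origin}
Let $f,g$ be symbols with $\deg f\geq2$. Then every isomorphism $\Phi:\Af\to\Ag$ satisfies $\widehat\Phi(0)=0$.
\end{theorem}

\begin{proof}
Write $\varphi=\widehat\Phi$, and suppose that $\mu=\varphi^{-1}(0)$ is not $0$. For $t\in\mathbb{R}$ and $z\in\D_f$, set
\begin{equation}\label{flow}
\tau_t(z)=\varphi\big(e^{it}\varphi^{-1}(z)\big),\qquad V(z)=\frac{d}{dt}\Big|_{t=0}\tau_t(z).
\end{equation}
The map $V$ is holomorphic, and $v=V(0)=i\varphi'(\mu)\mu$ is not $0$ because $\varphi'(\mu)$ is invertible. Say $v_1\neq0$. Define $c_1,\ldots,c_n\in\C$ by requiring that
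\begin{equation}\label{cj}
\text{the coefficient of $z_1z_j$ in the Taylor series of $V_j$ at $0$ is $-\bar v_1c_j$.}
\end{equation}

Conjugation by the unitary $\delta_\alpha\mapsto e^{it|\alpha|}\delta_\alpha$ is an automorphism $\Gamma_t$ of $\Ag$ which sends $W_j^g$ to $e^{it}W_j^g$. Hence $\Theta_t=\Phi^{-1}\Gamma_t\Phi$ is an automorphism of $\Af$ with dual map $\tau_t$. Fix $z\in\D_f$, and put $x=(|z_1|^2,\ldots,|z_n|^2)$ and $s=f[z,z]=p(x)$. The operator $T=\Theta_t(F_z)$ satisfies $\|T\|\leq\sqrt s$ and $T(w)=f[\tau_t(w),z]$. So (\ref{schwarz}) gives
\[
\operatorname{Re}\big(f[\tau_t(z),z]-(1-s)\,f[\tau_t(0),z]\big)\leq s\qquad(t\in\mathbb{R}).
\]
Equality holds at $t=0$, so the derivative of the left side vanishes there. Since $\partial_jp(0)=1$, this says that
\[
\sum_j\big(V_j(z)\bar z_j+\overline{V_j(z)}z_j\big)\,\partial_jp(x)=\big(1-p(x)\big)\sum_j(v_j\bar z_j+\bar v_jz_j).
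\]

Expand both sides in powers of $z$ and $\bar z$ near $0$, and keep only the monomials $z^k\bar z^l$ with $k-l=e_1=(1,0,\ldots,0)$. Multiplying by a polynomial in $x$ does not affect $k-l$. The only such term of $V_j(z)\bar z_j$ is $-\bar v_1c_jz_1x_j$. There is none in $\overline{V_j(z)}z_j$ unless $j=1$, when it is $\bar v_1z_1$. The sum on the right also contributes $\bar v_1z_1$. Dividing by $\bar v_1z_1$, we obtain the polynomial identity
\[
\partial_1p-\sum_jc_jx_j\,\partial_jp=1-p .
\]
For each multi-index $m\neq0$, the coefficient of $x^m$ yields
\begin{equation}\label{recursion}
(m_1+1)\,p_{m+e_1}=(c_1m_1+\cdots+c_nm_n-1)\,p_m .
\end{equation}
Take first $m=e_j$, the $j$th basis vector. The left side is nonnegative and $p_{e_j}=1$, so $c_j$ is real and $c_j\geq1$. Now take $m$ with $p_m>0$ and $|m|=\deg f$. The left side is $0$, so
\[
1=c_1m_1+\cdots+c_nm_n\geq\deg f,
\]
a contradiction.
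\end{proof}

\begin{example}
For $f=X_1+X_2+X_1X_2$, Equation (\ref{recursion}) at $m=(1,0)$, $(0,1)$ and $(1,1)$ gives the incompatible conditions $c_1=1$, $c_2=2$ and $c_1+c_2=1$.
\end{example}

\section{Classification of polynomial noncommutative domain algebras}

It remains to describe the isomorphisms which fix the origin. We use three observations on the shifts of a normalized symbol.

\begin{enumerate}
\item The operators $W_\alpha$ with $|\alpha|=l$ have orthogonal ranges. By (\ref{weights}), $\|W_\alpha h\|^2\leq\|h\|^2/b_\alpha$, with equality for $h=\delta_\emptyset$. So, for scalars $\xi_\alpha$,
\begin{equation}\label{pythagoras}
\Big\|\sum_{|\alpha|=l}\xi_\alpha W_\alpha\Big\|^2=\sum_{|\alpha|=l}\frac{|\xi_\alpha|^2}{b_\alpha}.
\end{equation}
\item For $T\in\Af$ we have $\langle T\delta_\emptyset,\delta_j\rangle=\partial_jT(0)$.
\item An operator $T\in\Af$ is determined by $T\delta_\emptyset$, because
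\[
T\delta_\beta=\sum_\alpha\sqrt{b_\alpha b_\beta/b_{\alpha\beta}}\;\langle T\delta_\emptyset,\delta_\alpha\rangle\,\delta_{\alpha\beta}.
\]
\end{enumerate}
The last two formulas are immediate for $T=W_\gamma$, and extend by linearity and continuity.

\begin{proposition}\label{linear}
Let $f,g$ be normalized symbols, and let $\Phi:\Af\to\Ag$ be an isomorphism with $\widehat\Phi(0)=0$. Then the Jacobian matrix $U=[u_{ij}]=\widehat\Phi'(0)$ is unitary, and $\Phi(W_i^f)=\sum_ju_{ij}W_j^g$ for all $i$.
\end{proposition}

\begin{proof}
By Observation (2), $u_{ij}=\langle\Phi(W_i^f)\delta_\emptyset,\delta_j\rangle$. So for each row vector $\xi\in\C^n$, Identity (\ref{pythagoras}) gives
\[
\|\xi U\|\leq\Big\|\Phi\Big(\sum_i\xi_iW_i^f\Big)\delta_\emptyset\Big\|\leq\|\xi\| .
\]
The same argument for $\Phi^{-1}$ shows that $U^{-1}$ is a contraction too. Hence $U$ is unitary and both inequalities are equalities. For $\xi=e_i$, the first equality means that $\Phi(W_i^f)\delta_\emptyset=\sum_ju_{ij}\delta_j$. We conclude by Observation (3).
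\end{proof}

\begin{theorem}\label{permutation}
Let $f,g$ be symbols. If some isomorphism $\Phi:\Af\to\Ag$ satisfies $\widehat\Phi(0)=0$, then $f$ and $g$ are permutation-rescaling equivalent.
\end{theorem}

\begin{proof}
Let $U$ be as in Proposition \ref{linear}. Since $\det U\neq0$, there is a permutation $\sigma$ with $u_{i\sigma(i)}\neq0$ for all $i$. We let $\sigma$ act on words letter by letter.

Fix $l\geq1$. Let $M=U^{\otimes l}$, indexed by the words of length $l$, so that $\Phi(W_\alpha^f)=\sum_\beta M_{\alpha,\beta}W_\beta^g$. Let $B_f$ and $B_g$ be the diagonal matrices with entries $1/b_\alpha^f$ and $1/b_\alpha^g$ for $|\alpha|=l$. As $\Phi$ is isometric, (\ref{pythagoras}) gives $\xi B_f\xi^*=\xi MB_gM^*\xi^*$ for every row vector $\xi$. Since $M$ is unitary, $B_fM=MB_g$. The $(\alpha,\sigma(\alpha))$ entry of this equation is
\[
M_{\alpha,\sigma(\alpha)}\big/b_\alpha^f=M_{\alpha,\sigma(\alpha)}\big/b_{\sigma(\alpha)}^g ,
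\]
and $M_{\alpha,\sigma(\alpha)}$ is a product of the nonzero numbers $u_{i\sigma(i)}$. So $b_\alpha^f=b_{\sigma(\alpha)}^g$ for all words $\alpha$. Inverting the series $\sum b_\alpha X_\alpha$, we get $g=f(X_{\sigma(1)},\ldots,X_{\sigma(n)})$.
\end{proof}

We can now state the main theorem. Since aspherical symbols have degree at least two, it contains Theorem 2.15, Corollary 2.17, Corollary 3.3 and Theorem 3.4 of \cite{AL2}. It also covers the spherical symbols treated in \cite{AL3}.

\begin{theorem}\label{main}
For symbols $f,g$ in $n$ variables, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Af$ and $\Ag$ are completely isometrically isomorphic;
\item[(b)] $\Af$ and $\Ag$ are isometrically isomorphic;
\item[(c)] $f$ and $g$ are permutation-rescaling equivalent.
\end{enumerate}
Suppose moreover that $\deg f\geq2$. Then every isomorphism $\Phi:\Af\to\Ag$ satisfies $\widehat\Phi(0)=0$ and $\Phi(W_i^f)=\sum_ju_{ij}W_j^g$ for an invertible matrix $[u_{ij}]$, which is unitary when $f$ and $g$ are normalized. In particular, the automorphism group of $\Af$ embeds in $U(n)$.
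\end{theorem}

\begin{proof}
Normalize $f$ and $g$. Clearly (a) implies (b). Assume (b). If both symbols have degree one, they are equal. Otherwise we may assume by symmetry that $\deg f\geq2$, and (c) follows from Theorems \ref{origin} and \ref{permutation}.

Assume (c). As both symbols are normalized, $g=f(X_{\sigma(1)},\ldots,X_{\sigma(n)})$ for some permutation $\sigma$. The unitary $\delta_\alpha\mapsto\delta_{\sigma(\alpha)}$ then conjugates $W_i^f$ to $W_{\sigma(i)}^g$, which gives (a).

The remaining assertions follow from Theorem \ref{origin} and Proposition \ref{linear}. The embedding restricts an automorphism to the span of $W_1^f,\ldots,W_n^f$, which is an $n$-dimensional Hilbert space by (\ref{pythagoras}).
\end{proof}

\section{Automorphisms of the scalar domain}

On the way to the classification, \cite[Theorem 2.14]{AL2} establishes a result on all the automorphisms of $\D_f$, whether or not they come from the algebra. Our proof bypasses this result. We show here that it can also be obtained without Sunada's theorem, by letting the same flow act on the Bergman space.

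\begin{theorem}
If $f$ is an aspherical symbol, then every biholomorphic map $\varphi:\D_f\to\D_f$ fixes $0$.
\end{theorem}

\begin{proof}
Symbols in one variable are spherical, so $n\geq2$. Suppose that $\varphi(0)\neq0$, and define $\tau_t$, $V$, $v=V(0)$ and $c_j$ by (\ref{flow}) and (\ref{cj}), with $v_1\neq0$ as before.

By change of variables, the operators $S_th=(h\circ\tau_t)\det\tau_t'$ form a unitary group on the space of square integrable holomorphic functions on $\D_f$. The pointwise derivative of $S_th$ at $t=0$ is $\sum_j\partial_j(V_jh)$. By rotation invariance, $\langle h,z^m\rangle$ equals $\|z^m\|^2$ times the Taylor coefficient of $z^m$ in $h$. We may therefore differentiate the identity $\langle S_tz^m,z_1z^m\rangle=\langle z^m,S_{-t}(z_1z^m)\rangle$ at $t=0$. For $m_1=0$, and after division by $-\bar v_1$, this gives
\begin{equation}\label{moments}
\Big(2c_1+\sum_{j\geq2}(m_j+1)c_j\Big)\|z_1z^m\|^2=\|z^m\|^2 .
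\end{equation}

Let $\Omega$ be the compact set of all $y=(y_2,\ldots,y_n)\in[0,\infty)^{n-1}$ with $p(0,y)\leq1$. For $y\in\Omega$, let $u(y)\geq0$ be the solution of $p(u(y),y)=1$. Since each $\partial_jp\geq1$ on $[0,\infty)^n$, the function $u$ is real analytic and $\partial_ju<0$. It vanishes exactly where $p(0,y)=1$. With $y_j=|z_j|^2$, the domain $\D_f$ is described by $y\in\Omega$ and $|z_1|^2<u(y)$. Hence
\[
\|z^m\|^2=\pi^n\int_\Omega y^mu\,dy,\qquad \|z_1z^m\|^2=\frac{\pi^n}2\int_\Omega y^mu^2\,dy .
\]
Integration by parts gives $\frac12(m_j+1)\int_\Omega y^mu^2\,dy=-\int_\Omega y^my_ju\,\partial_ju\,dy$. So (\ref{moments}) becomes
\[
\int_\Omega y^m\,u\,\Big(c_1u-\sum_{j\geq2}c_jy_j\partial_ju-1\Big)\,dy=0 .
\]
Polynomials are dense in $C(\Omega)$, so $c_1u-\sum_{j\geq2}c_jy_j\partial_ju=1$. For the Taylor coefficients $u_m$ of $u$ at $0$, this says that $c_1u(0)=1$ and that
\[
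\Big(c_1-\sum_{j\geq2}c_jm_j\Big)u_m=0\qquad(m\neq0).
\]
As $\partial_ju(0)\neq0$, we get $c_j=c_1\neq0$ for all $j$, and then $u_m=0$ whenever $|m|\geq2$. Thus $u(y)=u(0)-\sum_{j\geq2}\lambda_jy_j$ with $\lambda_j>0$. Since $u$ vanishes where each ray from $0$ leaves $\Omega$, we conclude that
\[
\D_f=\Big\{z\in\C^n:|z_1|^2+\sum_{j\geq2}\lambda_j|z_j|^2<u(0)\Big\}.
\]
So $f$ is spherical, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADS} H. Ahmed, B. K. Das and C. K. Sahu, \emph{Isometric rigidity of complete Pick algebras on monomial varieties}, arXiv:2610.10765 (2026).

\bibitem{AL1} A. Arias and F. Latr\'emoli\`ere, \emph{Isomorphisms of non-commutative domain algebras}, arXiv:0902.0195 (2009).

\bibitem{AL2} A. Arias and F. Latr\'emoli\`ere, \emph{Isomorphisms of noncommutative domain algebras II}, arXiv:1010.5838 (2010).

\bibitem{AL3} A. Arias and F. Latr\'emoli\`ere, \emph{Classification of noncommutative domain algebras}, arXiv:1203.5548 (2012).

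\bibitem{DRS} K. R. Davidson, C. Ramsey and O. M. Shalit, \emph{The isomorphism problem for some universal operator algebras}, arXiv:1010.0729 (2010).

\bibitem{Hartz} M. Hartz, \emph{On the isomorphism problem for multiplier algebras of Nevanlinna--Pick spaces}, arXiv:1505.05108 (2015).

\bibitem{KS} E. T. A. Kakariadis and O. M. Shalit, \emph{On operator algebras associated with monomial ideals in noncommuting variables}, arXiv:1501.06495 (2015).

\bibitem{Popescu} G. Popescu, \emph{Operator theory on noncommutative domains}, Mem. Amer. Math. Soc. \textbf{205} (2010), no.~964.

\bibitem{SSSS} M. Scherer, O. M. Shalit, E. Shamovich and M. Suryawanshi, \emph{Isomorphisms and representations of noncommutative function algebras}, arXiv:2611.09389 (2026).

\bibitem{SS} O. M. Shalit and B. Solel, \emph{Subproduct systems}, arXiv:0901.1422 (2009).

\bibitem{Sunada} T. Sunada, \emph{Holomorphic equivalence problem for bounded Reinhardt domains}, Math. Ann. \textbf{235} (1978), 111--128.

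\end{thebibliography}

\end{document}
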